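\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cEnd}{\mathcal End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{\rm\roman{enumi})}

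\title[Non-Abelian discrete Painlev\'e equations]{Non-Abelian discrete Painlev\'e equations: singularities, degree growth and spaces of initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every birational map of the plane has a version for pairs of $N\times N$ matrices, due to Kontsevich and Usnich. We prove that, for every $N$, the matrix map has the same singularities as the scalar map and, up to a factor $2N$, the same degree. The characteristic polynomials of the new matrices split into irreducible block resultants exactly as the scalar functions split into irreducible polynomials. Hence every discrete Painlev\'e equation in Sakai's classification has a non-Abelian version, of arbitrary size, with singularity confinement and quadratic degree growth. We then construct spaces of initial conditions for these equations. They are smooth symplectic moduli spaces of sheaves of rank $N$ on the surface of the scalar equation. In the autonomous case we prove that all matrix QRT maps are completely integrable. The applications include the matrix discrete Painlev\'e~I equations of the theory of matrix orthogonal polynomials and the elliptic equation.
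\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The recursion coefficients of orthogonal polynomials with an exponential weight satisfy nonlinear difference equations. Those found by Freud~\cite{Freud} were later recognized as discrete Painlev\'e equations~\cite{FIK,Magnus}. Two tests single out such equations among birational recurrences: singularity confinement~\cite{GRP} and the vanishing of the algebraic entropy~\cite{BV}. Sakai~\cite{Sakai} explained both. A discrete Painlev\'e equation is a sequence of isomorphisms between certain rational surfaces, its spaces of initial conditions. The surfaces classify the equations, give their affine Weyl symmetries and force the degrees to grow quadratically; see~\cite{KNY,Mase,Takenawa}.

Matrix orthogonal polynomials lead to equations with noncommuting unknowns. Cassatella-Contra and Ma\~nas~\cite{CM} found a matrix discrete Painlev\'e~I equation (dPI), and with Tempesta~\cite{CMT} they proved generic singularity confinement for it by local expansions. Branquinho, Foulqui\'e Moreno and Ma\~nas~\cite{BFM}, whose paper is our starting point, used a Riemann--Hilbert problem to derive a more general matrix dPI and a matrix alternate dPI (alt-dPI). Non-Abelian forms of the $q$-Painlev\'e~VI equation are due to Doliwa~\cite{Doliwa} and Kawakami~\cite{Kawakami}, and many further equations and hierarchies to Bobrova~\cite{Bob1,Bob2,Bob3,Bob4}.

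These examples raise the question of whether Sakai's theory holds for matrices. A formal non-commutative surface theory is proposed in~\cite{Bob2}, where the elliptic case is left open. Explicit blow-ups have been carried out for some maps in dimension four~\cite{CT,STC}, but a matrix equation has $2N^2$ unknowns. Okounkov and Rains~\cite{OR,Rains2} construct higher dimensional discrete Painlev\'e systems, including systems of matrix type, from moduli of linear equations, viewed as sheaves on noncommutative surfaces. Their approach does not start from a recurrence for matrices.

A different line of work began with Kontsevich, who proposed noncommutative versions of plane Cremona transformations; see~\cite{Kontsevich}. Usnich~\cite{Usnich} proved that they satisfy the relations of the Cremona group up to inner automorphisms. He explained this by the birational invariance of a category of complexes orthogonal to the structure sheaf. Thus every scalar equation has a matrix version. To our knowledge, the singularities, the degrees and the phase spaces of these matrix maps have not been determined in general.

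In this paper we determine them. We attach to a pair of matrices $(X,Y)$ a sheaf $E(X,Y)$ of rank $N$ on an ordinary rational surface. The matrix map leaves this sheaf unchanged and only changes the coordinates in which it is presented (Theorem~\ref{teo:inv}). This is a concrete counterpart of Usnich's argument, and the link between matrices and bundles on the plane is also well known~\cite{Schofield}. Our main results are the following, for every $N$.
\begin{enumerate}
\item \emph{Singularities} (Theorem~\ref{teo:sing}). To each rational plane curve $F=0$ corresponds an irreducible polynomial $\tau_F(X,Y)$. For every birational map $(x,y)\mapsto(x',y')$,
\[
x'-\lambda=c\prod_F F(x,y)^{e_F}\quad\Longrightarrow\quad \det(X'-\lambda)=c^N\prod_F\tau_F(X,Y)^{e_F}.
\]
The matrix map is singular along $\tau_F=0$ exactly when the scalar map is singular along $F=0$, and it has no other singular hypersurfaces.
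\item \emph{Degrees} (Theorem~\ref{teo:deg} and Corollary~\ref{coro:entropy}). With a suitable order of the factors, the degree of the matrix map lies between the scalar degree and $2N$ times the scalar degree. The algebraic entropy does not depend on $N$.
\item \emph{Spaces of initial conditions} (Theorems~\ref{teo:int} and~\ref{teo:space}). For a discrete Painlev\'e equation, the restriction $V$ of $E(X,Y)$ to the anticanonical curve is conserved. For each non-resonant $V$ the matrix equation is regular, for all times, on a smooth quasi-projective symplectic moduli space.
\item \emph{Integrability} (Theorem~\ref{teo:qrt}). Every matrix QRT map is a translation on Jacobians of curves of genus $1+N(N-1)/2$, and has a complete set of integrals in involution.
\end{enumerate}
These theorems concern equations with scalar coefficients. Equations with matrix coefficients are not covered by them. For the matrix dPI of~\cite{BFM} with arbitrary matrix coefficients we prove a quadratic bound for the degrees by a separate argument.

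The sheaves are introduced in \S\,\ref{sec:2}. Singularities and degrees are studied in \S\,\ref{sec:3}, and spaces of initial conditions in \S\,\ref{sec:4}. In \S\,\ref{sec:5} we apply the results to specific equations.

\section{Pairs of matrices and sheaves on rational surfaces}\label{sec:2}

\subsection{Charts and their matrix versions}

We work over $\C$ and write $\MM=\C^{N\times N}$. Let $K$ be the field of rational functions in two variables. A \emph{chart} is an ordered pair $(x,y)$ of generators of $K$. Two charts differ by a birational map of the plane. A birational difference system, autonomous or not, is a sequence of charts $(x_n,y_n)$.

By the Noether--Castelnuovo theorem, in the form recalled in~\cite[\S3]{Usnich}, any two charts are joined by a chain of steps
\[
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto\Big(x,\frac{a(x)y+b(x)}{c(x)y+d(x)}\Big),
\]
where $a,b,c,d$ are polynomials with $\Delta=ad-bc\neq0$. The matrix versions of these steps are $(X,Y)\mapsto(Y,X)$ and
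\begin{align}\label{eq:step}
(X,Y)&\mapsto(QXQ^{-1},PQ^{-1}), & P&=Ya(X)+b(X), & Q&=Yc(X)+d(X).
\end{align}
We have
\begin{align}\label{eq:PQ}
Pc(X)-Qa(X)&=-\Delta(X), & Pd(X)-Qb(X)&=Y\Delta(X).
\end{align}
It follows that the step given by $(d,-b,-c,a)$ is inverse to~\eqref{eq:step}. So a chain from $(x,y)$ to $(x',y')$ defines a birational map $(X,Y)\mapsto(X',Y')$ of $\MM^2$, which we call the \emph{matrix map}. It is defined at general diagonal pairs and at general scalar pairs, and acts on their diagonal entries as the scalar map.

\begin{rem}\label{rem:order}
Matrix equations are often written with steps which keep $X$ and replace $Y$ by $r(X)Q^{-1}Pr(X)^{-1}$, for some rational function $r$. For instance, $r=\Delta$ gives $(a(X)Y+b(X))(c(X)Y+d(X))^{-1}$. All these orderings differ from~\eqref{eq:step} by a simultaneous conjugation.
\end{rem}

To remove the freedom of conjugation we fix a $\C$-valued place $p$ of $K$, for example the limit along a Zariski dense formal arc. A chart is \emph{normalized} if $x(p)=y(p)=\infty$. Any chart or chain becomes normalized if each coordinate $z$ with $z(p)\neq\infty$ is replaced by $1/(z-z(p))$. Between normalized charts we always use normalized chains.

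\subsection{The sheaf of a pair}

A \emph{model} is a smooth projective surface $S$ with function field $K$. The centre of the place on $S$ is again denoted by $p$. A chart is \emph{regular} on $S$ if it defines a morphism $\pi\colon S\to\PP^1\times\PP^1$. In that case let $H_1,H_2$ be the polar divisors of $x,y$, and write $x=\xi_1/\xi_0$, $y=\eta_1/\eta_0$ with $\xi_i\in H^0(\cO(H_1))$ and $\eta_i\in H^0(\cO(H_2))$. We denote by $\cC$ the finite set of irreducible curves which $\pi$ contracts or maps onto one of the two lines at infinity. They are smooth and rational. Primes will refer to a second chart.

\begin{defi}
The sheaf $E(X,Y)$ on $S$ is defined by the exact sequence
\begin{equation}\label{eq:res}
0\to\cO(-H_1-H_2)^N\xrightarrow{\ (\xi_0X-\xi_1,\ \eta_0Y-\eta_1)\ }\cO(-H_2)^N\oplus\cO(-H_1)^N\to E(X,Y)\to0 .
\end{equation}
\end{defi}

It has rank $N$, trivial determinant and no cohomology, so that $c_2=N$. It fails to be locally free only where $(x,y)$ is the pair of eigenvalues of a common eigenvector of $X$ and $Y$. It is torsion-free unless this happens along a contracted curve, which is a condition of codimension $N+1$ on the pair. For $N=1$ it is, in general, the ideal of the point $(X,Y)$.

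If the chart is normalized, then $\xi_0$ and $\eta_0$ vanish at $p$. Each of the two summands in~\eqref{eq:res} then identifies $\C^N$ with the fibre at $p$, and the two identifications are proportional. We call this identification, taken up to a scalar, the \emph{frame}.

\begin{lemma}\label{lem:hom}
The morphisms $E(X,Y)\to E(\tilde X,\tilde Y)$ are given by the matrices $g$ with $gX=\tilde Xg$ and $gY=\tilde Yg$, acting on each term of~\eqref{eq:res}. For $E=E(X,Y)$ we have $\Ext^2(E,E)=0$, and the Kodaira--Spencer map $\MM^2\to\Ext^1(E,E)$ is onto.
\end{lemma}

\begin{proof}
There are no higher Ext groups among the three line bundles in~\eqref{eq:res}. The only morphisms between different ones are the linear forms in $\xi$ and in $\eta$. Hence $R\Hom$ is computed by a complex $\MM^3\to\MM^4$. The coefficients of $\xi_1$ and $\eta_1$ cancel two copies of $\MM$. What remains is the complex $\MM\to\MM^2$, $g\mapsto(gX-\tilde Xg,\,gY-\tilde Yg)$, whose second term consists of the variations of the pair.
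\end{proof}

\begin{lemma}\label{lem:rec}
A torsion-free sheaf $E$ of rank $N$ with $H^*(S,E)=0$ has the form $E(X,Y)$ if and only if $E|_C\cong\cO_C^N$ for all $C\in\cC$. In a flat family of such sheaves, the pair and the isomorphism can be chosen regular, locally on the base.
\end{lemma}

\begin{proof}
A torsion-free $E(X,Y)$ is, near each contracted curve, the pull-back of a vector bundle. On each line at infinity it is one of the summands in~\eqref{eq:res}. So the condition is necessary.

Conversely, $E$ is locally free along the curves in $\cC$. A bundle which is trivial on a $(-1)$-curve descends to the contraction, so we may assume $S=\PP^1\times\PP^1$. Beilinson's resolution of the diagonal expresses $E$ by the complex
\begin{multline*}
R\Gamma(E(-1,-1))\otimes\cO(-1,-1)\\
\to R\Gamma(E(0,-1))\otimes\cO(0,-1)\ \oplus\ R\Gamma(E(-1,0))\otimes\cO(-1,0)\to R\Gamma(E)\otimes\cO .
\end{multline*}
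The last term is zero. Now use the sequences of restriction to the two lines at infinity, on which $E$ is trivial. They show that $R\Gamma(E(0,-1))$ and $R\Gamma(E(-1,0))$ are $\C^N$ placed in degree one, and that $\xi_0$ and $\eta_0$ map $R\Gamma(E(-1,-1))$ isomorphically onto them. We obtain~\eqref{eq:res}, with $X=\xi_0^{-1}\xi_1$ and $Y=\eta_0^{-1}\eta_1$ acting on $H^1(E(-1,-1))$. The construction commutes with base change, which gives the last assertion.
\end{proof}

\subsection{Invariance of the sheaf}

\begin{teo}\label{teo:inv}
Let two charts be regular on $S$ and joined by a chain. For general $(X,Y)$, the sheaf $E(X,Y)$ of the first chart is isomorphic to the sheaf $E'(X',Y')$ of the second. If the chain is normalized, the isomorphism can be chosen to preserve the frames.

Consequently, the matrix map is independent of the chain up to conjugation. Between normalized charts it is strictly independent of the chain.
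\end{teo}

\begin{proof}
By~\eqref{eq:res}, the sheaf on $S$ is the direct image of the sheaf on any blow-up of $S$. So we may assume that all charts of the chain are regular, and treat a single step. The swap only exchanges the two summands.

For the step~\eqref{eq:step}, suppose that $Q$ is invertible and that the spectrum of $X$ avoids the zeros of $\Delta$ and the critical values of $x\colon S\to\PP^1$. Both sheaves are then torsion-free. Where $x$ is not an eigenvalue of $X$, both are equal to the second summand $\cO(-H_1)^N$. This embeds them in $K^N$, and we claim that the images coincide.

Near a point where $x$ is an eigenvalue, the first image is
\[
\cO^N+(\eta_0Y-\eta_1)(X-x)^{-1}\cO^N .
\]
There we can take $\eta_1'=a(x)\eta_1+b(x)\eta_0$ and $\eta_0'=c(x)\eta_1+d(x)\eta_0$. For a polynomial $r$ we have $r(x)(X-x)^{-1}\equiv r(X)(X-x)^{-1}$ modulo regular matrices. Hence~\eqref{eq:PQ} gives
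\begin{align*}
(\eta_0'Y'-\eta_1')(X'-x)^{-1}&=(\eta_0'P-\eta_1'Q)(X-x)^{-1}Q^{-1}\\
&\equiv(\eta_0Y-\eta_1)(X-x)^{-1}\Delta(X)Q^{-1}.
\end{align*}
The matrix $\Delta(X)Q^{-1}$ is constant and invertible, so the claim follows. The isomorphism is the identity on the second summand, and therefore preserves the frames.

Two chains with the same ends give isomorphic sheaves in the last chart. By Lemma~\ref{lem:hom} the resulting pairs are conjugate by a matrix $g$. If the frames are preserved, $g$ is scalar.
\end{proof}

Independence up to conjugation is the matrix form of Usnich's theorem~\cite{Usnich}.

\section{Singularities and degree growth}\label{sec:3}

For a matrix $\Phi$ of rational functions on $\MM^2$, let $\deg_X\Phi$ be the least $m$ such that $\Phi$ can be written with numerators and a common denominator of degree at most $m$ in the entries of $X$. We define $\deg_Y$ in the same way, and write $\deg_x$, $\deg_y$ when $N=1$. Thus $\deg_xx'=H_1'\cdot H_2$ and $\deg_xy'=H_2'\cdot H_2$.

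\subsection{Block resultants}

Let $F(x,y)$ be an irreducible polynomial defining a rational curve. Choose a birational parametrization $x=\xi_1(s)/\xi_0(s)$, $y=\eta_1(s)/\eta_0(s)$ in lowest terms. The degrees of these two functions are $m_1=\deg_yF$ and $m_2=\deg_xF$.

\begin{defi}
The polynomial $\tau_F(X,Y)$ is the determinant of the block Sylvester map
\begin{equation}\label{eq:syl}
(A,B)\mapsto A(s)\big(\xi_0(s)X-\xi_1(s)\big)+B(s)\big(\eta_0(s)Y-\eta_1(s)\big).
\end{equation}
Here $A$ and $B$ are rows of $N$ polynomials of degrees less than $m_2$ and $m_1$, respectively, and the target consists of the rows of degree less than $m_1+m_2$.
\end{defi}

For $N=1$ this is the usual resultant, a nonzero multiple of $F$. We fix the constant factor by
\begin{equation}\label{eq:diag}
\tau_F\big(\diag(x^{(i)}),\diag(y^{(i)})\big)=\prod_{i=1}^NF(x^{(i)},y^{(i)}).
\end{equation}
For example, $\tau_{x-\lambda}=\det(X-\lambda)$.

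\begin{lemma}\label{lem:irr}
The polynomial $\tau_F$ is irreducible and invariant under conjugation, with $\deg_X\tau_F=N\deg_xF$ and $\deg_Y\tau_F=N\deg_yF$. Different curves give coprime polynomials.
\end{lemma}

\begin{proof}
Invariance and the upper bounds for the degrees are clear from~\eqref{eq:syl}, and~\eqref{eq:diag} gives equality. So $\tau_F$ keeps its two degrees on restriction to diagonal pairs, and the same must hold for each of its factors. An irreducible factor is invariant under conjugation, since $\mathrm{PGL}_N$ is connected and has no nontrivial characters. Its restriction is therefore a nonconstant divisor of the product~\eqref{eq:diag} which is symmetric in $i$. It must be the whole product. Hence the factor has the same degrees as $\tau_F$, and $\tau_F$ is irreducible. The last assertion follows from~\eqref{eq:diag}.
\end{proof}

We need a cohomological form of $\tau_F$. Let $\cG$ be a successive extension of sheaves $\cO_C(-1)$, with $C$ smooth rational curves on $S$. The twists of $\cG$ by $-H_1$, $-H_2$ and $-H_1-H_2$ have only first cohomology. So, for $E=E(X,Y)$, the resolution~\eqref{eq:res} computes $R\Gamma(E\otimes^L\cG)$ by a linear map
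\[
H^1(\cG(-H_1-H_2))^N\to H^1(\cG(-H_2))^N\oplus H^1(\cG(-H_1))^N
\]
between spaces of equal dimension. Let $\tau(\cG)$ be its determinant, a polynomial in $(X,Y)$ defined up to a nonzero constant. Then
\begin{equation}\label{eq:acyclic}
\tau(\cG)(X,Y)\neq0\iff R\Gamma(E\otimes^L\cG)=0 .
\end{equation}
An extension gives a block triangular map, so $\tau(\cG)$ is multiplicative in extensions. For $\cG=\cO_C(-1)$ the Serre dual of the map is~\eqref{eq:syl}. Hence $\tau(\cO_C(-1))$ is a nonzero constant if $C\in\cC$, and otherwise it is $\tau_F$, where $F$ is the equation of $\pi(C)$.

\subsection{Factorization and singularity confinement}

An irreducible hypersurface is \emph{singular} for a birational map of affine space if the map has a pole along it or contracts it. At a general point of any other hypersurface the map is a local isomorphism.

\begin{teo}[Singularities]\label{teo:sing}
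Let $(x,y)$ and $(x',y')$ be two charts.
\begin{enumerate}
\item Let $\lambda\in\C$ and let $x'-\lambda=c\prod F^{e_F}$ be the factorization into irreducible polynomials in $x,y$. Then the curves $F=0$ are rational, and
\[
\det(X'-\lambda)=c^N\prod\tau_F(X,Y)^{e_F}.
\]
In particular, $\deg_X\det(X'-\lambda)=N\deg_xx'$ and $\deg_Y\det(X'-\lambda)=N\deg_yx'$. The same holds for $y'$ and $Y'$.
\item If the charts are normalized, the singular hypersurfaces of the matrix map are exactly the hypersurfaces $\tau_F=0$, where $F=0$ runs over the singular curves of the scalar map.
\end{enumerate}
\end{teo}

\begin{proof}
Let both charts be regular on $S$.

i) For $\lambda\in\PP^1$ let $\cG_\lambda$ be the pull-back by $\pi'$ of the sheaf $\cO(-1)$ on the line $x'=\lambda$. If a point of a smooth rational curve $C$ is blown up, with exceptional curve $e$, then $\cO_C(-1)$ pulls back to an extension of $\cO_{\tilde C}(-1)$ by $\cO_e(-1)$. Pull-back is exact on these sheaves, since they are cokernels of nonzero maps of line bundles. By induction, $\cG_\lambda$ is a successive extension of the sheaves $\cO_C(-1)$, where $C$ runs over the components of the fibre $x'=\lambda$, counted with multiplicity. Thus, up to a constant,
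\begin{equation}\label{eq:fibres}
\tau(\cG_\lambda)/\tau(\cG_\infty)=\prod\tau_F^{e_F}.
\end{equation}

For general $\lambda$ the fibre is an irreducible curve $F_\lambda=0$. Let $U\subset\MM^2$ be a dense open set on which the matrix map is regular and Theorem~\ref{teo:inv} holds. Applying~\eqref{eq:acyclic} in both charts, we see that $\tau_{F_\lambda}$ and $\det(X'-\lambda)$ have the same zeros in $U$. Along each of the finitely many hypersurfaces outside $U$, the order of $\det(X'-\lambda)$ is the same for all but finitely many $\lambda$. By Lemma~\ref{lem:irr} we get, for general $\lambda$ and $\tilde\lambda$,
\[
\frac{\det(X'-\lambda)}{\det(X'-\tilde\lambda)}=\text{const}\cdot\tau_{F_\lambda}^{\,k}\,\tau_{F_{\tilde\lambda}}^{\,l}
\]
with integers $k,l$. Restriction to scalar pairs gives $k=1$ and $l=-1$.

So $\det(X'-\lambda)/\tau(\cG_\lambda)$ is, up to a constant factor, the same function for all general $\lambda$. The cohomology groups defining $\tau(\cG_\lambda)$ form vector bundles over $\PP^1$, and $\tau(\cG_\lambda)$ is never the zero polynomial. Hence numerator and denominator, taken up to constants, depend continuously on $\lambda\in\PP^1$. At $\lambda=\infty$ the numerator becomes $1$. Therefore $\det(X'-\lambda)$ is proportional to~\eqref{eq:fibres} for every $\lambda\in\C$. The constant is found from~\eqref{eq:diag}, and the degrees from Lemma~\ref{lem:irr}.

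ii) The singular curves of the scalar map are the images of the curves in $\cC'\setminus\cC$. Let $W$ be the set of pairs for which $E(X,Y)$ is torsion-free and trivial on all curves in $\cC'$. Define $W'$ symmetrically. By~\eqref{eq:acyclic}, the complement of $W$ consists of the hypersurfaces in the statement and a closed set of codimension at least two. By Lemmas~\ref{lem:hom} and~\ref{lem:rec}, each pair in $W$ determines a unique pair in $W'$ with the same framed sheaf, and this defines an isomorphism $W\to W'$. It is the matrix map, by Theorem~\ref{teo:inv}. So there are no other singular hypersurfaces.

If $x'$ or $y'$ has a pole along $F=0$, then by i) the matrix map has a pole along $\tau_F=0$. If $F=0$ is contracted to a finite point $(\lambda,\tilde\lambda)$, then $\det(X'-\lambda)$ and $\det(Y'-\tilde\lambda)$ both vanish on $\tau_F=0$. In either case this hypersurface is singular.
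\end{proof}

A singularity of a difference system is \emph{confined} after $k$ steps if it is not a singular hypersurface of the composition of these steps. By Theorem~\ref{teo:sing}, a matrix singularity is confined after $k$ steps if and only if the corresponding scalar singularity is. Part i) also transfers to determinants the irreducibility and coprimeness properties studied in~\cite{KMMT}.

\subsection{The degrees of the entries}

\begin{teo}[Degrees]\label{teo:deg}
For any two normalized charts,
\[
\deg_xx'\le\deg_XX'\le N(\deg_xx'+\deg_xy').
\]
The same bounds hold with the roles of $x'$ and $y'$, or of $x$ and $y$, exchanged.
\end{teo}

\begin{proof}
The lower bound follows by restriction to scalar pairs. For the upper bound fix a general $Y$, and let $X=A+(t_1/t_0)B$ run over a general line $T=\PP^1$. We must bound the degree of $X'$ on $T$. Let $\mathcal E$ be the cokernel, on $S\times T$, of the map
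\[
\cO(-H_1-H_2)^N\boxtimes\cO(-1)\to\cO(-H_2)^N\boxtimes\cO\ \oplus\ \cO(-H_1)^N\boxtimes\cO(-1)
\]
with components $\xi_0(t_0A+t_1B)-t_0\xi_1$ and $\eta_0Y-\eta_1$. The second component is injective for each $t$, so $\mathcal E$ is flat over $T$. If $q\in S$ and $y(q)$ is not an eigenvalue of $Y$, the first summand gives $\mathcal E|_{q\times T}\cong\cO_T^N$.

For $i=1,2$ let $\mathcal V_i$ be the direct image on $T$ of $\mathcal E(H_i')$. It is torsion-free, hence a vector bundle. For general $t$ we have $\mathcal E_t\cong E'(X',Y')$. By~\eqref{eq:res}, the only cohomology of $E'(X',Y')(H'_i)$ is the space $\C^N$ of sections of one of the summands. So $\mathcal V_i$ has rank $N$ and the first higher direct image is torsion. The second one vanishes, because $H^2(\cO(H'_i-H_j))=0$ for $j=1,2$; indeed $(K_S+H_j-H_i')\cdot H_j<0$. Since $\chi(\cO_T(-1))=0$, the Riemann--Roch theorem gives
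\[
\chi(\mathcal V_i)\ge\chi(\mathcal E(H_i'))=N\chi(\cO_S(H_i'-H_2))=N(1-H_i'\cdot H_2).
\]
Thus $\deg\mathcal V_i\ge-N\,H_i'\cdot H_2$.

Evaluation at $p$ and at $q$ gives a map $\mathcal V_i\to\cO_T^N\oplus\cO_T^N$, whose maximal minors are sections of $(\det\mathcal V_i)^{-1}$. Put $\Phi_i=\mathrm{ev}_q\circ\mathrm{ev}_p^{-1}$. By Cramer's rule $\Phi_i$ has degree at most $N\,H_i'\cdot H_2$ on $T$, and so has $\Phi_i^{-1}$ when it exists.

We now compute in the second chart. The map $\Phi_1$ uses the second summand of~\eqref{eq:res} and $\Phi_2$ uses the first. The frames at $p$ agree, by Theorem~\ref{teo:inv}. Choose $q$ with $x'(q)=0$ and $y'(q)=\infty$. The relations defining the fibre at $q$ are $(\xi_0'X'v,-\eta_1'v)$, $v\in\C^N$. Hence $\Phi_2^{-1}\Phi_1$ equals $X'$, up to a nonzero factor independent of $t$. The degree of $X'$ on $T$ is therefore at most $N(H_1'+H_2')\cdot H_2$.
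\end{proof}

Let $d_n$ be the sum of the four partial degrees of $(x_n,y_n)$ with respect to $(x_0,y_0)$, and let $d_n^{(N)}$ be the same sum for the matrix system. The algebraic entropy is $\limsup n^{-1}\log d_n^{(N)}$.

\begin{coro}\label{coro:entropy}
For every birational system in normalized charts,
\[
d_n\le d_n^{(N)}\le 2N d_n .
\]
In particular, the non-Abelian version of each discrete Painlev\'e equation has quadratic degree growth in every size.

Suppose that each time step consists of a bounded number of steps of bounded degree, written in any of the orderings of Remark~\ref{rem:order} and not necessarily normalized. Then the matrix system and the scalar system have the same algebraic entropy.
\end{coro}

\begin{proof}
The inequalities follow from Theorem~\ref{teo:deg}, and the scalar Painlev\'e degrees grow quadratically~\cite{Sakai,Takenawa}. Normalizing a chart changes the degrees by a bounded factor. A change of ordering conjugates $(X_n,Y_n)$ by a product $g_0\cdots g_{n-1}$, where $g_k$ is a rational function of bounded degree of $(X_k,Y_k)$. The new degrees thus lie between $d_n$ and a constant multiple of $d_0+\dots+d_n$.
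\end{proof}

\section{Spaces of initial conditions}\label{sec:4}

In this section $S$ is a \emph{Sakai surface}. By this we mean a blow-up of $\PP^1\times\PP^1$ at eight points, possibly infinitely near, with a divisor $D\in|-K_S|$ such that $D\cdot D_j=0$ for every component $D_j$ of $D$. The curve $D$ may be reducible or non-reduced. A discrete Painlev\'e equation, in the standard form of~\cite{KNY}, consists of isomorphisms $(S_n,D_n)\to(S_{n+1},D_{n+1})$. We use them to identify all the surfaces. The equation then becomes a sequence of charts regular on one surface $S$, and its space of initial conditions is $S\setminus D$.

Let $\Pic^0(D)$ be the group of line bundles of degree zero on every component. It is an elliptic curve, $\C^*$ or $\C$. We use Mumford's lemma~\cite{Mumford}: $H^0(\cO_D)=\C$, and a nontrivial $L\in\Pic^0(D)$ has no nonzero section. Since $\chi(L)=0$, such an $L$ has no cohomology.

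\subsection{First integrals}

Let $\Bun(D)$ be the stack of bundles of rank $N$ on $D$ with trivialized determinant. It is smooth, because $D$ is a curve. A sheaf is \emph{simple} if its endomorphisms are scalar, and $\cEnd_0$ denotes traceless endomorphisms.

\begin{lemma}\label{lem:smooth}
Let $E$ be simple, torsion-free of rank $N$, with trivial determinant, and locally free along $D$. Then $\Ext^2(E,E)=0$, and restriction to $D$ is a smooth morphism at $E$ from the stack of such sheaves to $\Bun(D)$.
\end{lemma}

\begin{proof}
By Serre duality $\Ext^2(E,E)=\Hom(E,E(-D))^*=0$ and $\Ext^2(E,E(-D))=\Hom(E,E)^*=\C$. With $V=E|_D$ we obtain an exact sequence
\[
\Ext^1(E,E)\to H^1(D,\cEnd\,V)\to\C\to0 .
\]
The determinant of $E$ does not deform, so the image lies in the hyperplane $H^1(D,\cEnd_0V)$. It is therefore equal to this hyperplane, which is the tangent space of $\Bun(D)$ at $V$.
\end{proof}

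\begin{teo}[First integrals]\label{teo:int}
For a general pair, $E(X,Y)|_D\cong L_1\oplus\dots\oplus L_N$ with distinct $L_i\in\Pic^0(D)$. This bundle is conserved by the matrix equation. The map from pairs to unordered $N$-tuples in $\Pic^0(D)$ with trivial product is dominant, so it provides $N-1$ independent first integrals.
\end{teo}

\begin{proof}
Conservation follows from Theorem~\ref{teo:inv}. Let $\mathcal B$ be the connected component of the trivial bundle in $\Bun(D)$. It is smooth, hence irreducible, and contains all sums $V=\bigoplus L_i$ with trivial determinant. If the $L_i$ are distinct, then $H^1(\cEnd_0V)=H^1(\cO_D)^{N-1}$ by Mumford's lemma. So all deformations of $V$ come from moving the $L_i$, and these sums form a dense open substack of $\mathcal B$.

The pairs for which $E(X,Y)$ is locally free along $D$ form an irreducible open set. It maps to $\mathcal B$, because a general diagonal pair gives the trivial bundle. By Lemmas~\ref{lem:hom} and~\ref{lem:smooth} this map is smooth at a general pair. Hence it is dominant.
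\end{proof}

\begin{rem}\label{rem:comm}
The bundle $E(X,Y)|_D$ generalizes the commutator. Suppose that $D$ is the polar divisor of $dx\wedge dy$, and put $s=1/x$, $t=1/y$. On $\PP^1\times\PP^1$ the two summands of~\eqref{eq:res} trivialize the sheaf on the double lines $t^2=0$ and $s^2=0$. Up to sign, the transition matrix is $(I-tY)(I-sX)^{-1}$. After a change of the two trivializations it becomes
\[
(I-sX)(I-tY)(I-sX)^{-1}(I-tY)^{-1}\equiv I+st\,[X,Y]\pmod{s^2,t^2}.
\]
So the $L_i$ correspond to the eigenvalues of $[X,Y]$. For the form $dx\wedge dy/(xy)$, the product of the transition matrices at the four corners is $XYX^{-1}Y^{-1}$. Such commutators have been found as first integrals in many examples~\cite{Bob2}.
\end{rem}

\subsection{The moduli spaces}

Let $\Pi\subset\Pic^0(D)$ be the countable subgroup of line bundles which extend to $S$.

\begin{defi}
Let $V$ be a successive extension of $L_1,\dots,L_N\in\Pic^0(D)$, with trivial determinant. We call $V$ \emph{non-resonant} if $\bigotimes_{i\in J}L_i\notin\Pi$ for every proper nonempty subset $J$ of $\{1,\dots,N\}$. We denote by $\cM(S,V)$ the moduli space of all torsion-free sheaves $E$ on $S$ with rank $N$, $c_1=0$, $c_2=N$ and $E|_D\cong V$.
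\end{defi}

By Theorem~\ref{teo:int}, a pair outside a countable union of proper subvarieties gives a non-resonant bundle. The definition of $\cM(S,V)$ involves no chart and no polarization. For $N=1$ it gives $S\setminus D$.

\begin{teo}[Spaces of initial conditions]\label{teo:space}
Let $V$ be non-resonant.
\begin{enumerate}
\item The space $\cM(S,V)$, if nonempty, is smooth, quasi-projective and symplectic, of pure dimension $N^2+2-\dim\End V$. For very general $V$ it is nonempty, of dimension $N^2-N+2$.
\item For each chart regular on $S$, the conjugacy classes of pairs with $E(X,Y)|_D\cong V$ form an open subset of $\cM(S,V)$. A sheaf belongs to it if and only if it is trivial on the curves in $\cC$ which are not components of $D$.
\item The transition maps between these open subsets are the matrix maps. Thus the non-Abelian equation extends to isomorphisms $\cM(S_n,V_n)\to\cM(S_{n+1},V_{n+1})$ for all $n$, where $V_n$ is the bundle $V$ transported to $D_n$.
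\end{enumerate}
\end{teo}

\begin{proof}
The case $N=1$ is the scalar theory, so let $N\ge2$ and $E\in\cM(S,V)$. Then $E$ is locally free near $D$.

\emph{Subsheaves.} Let $\cF\subset E$ be saturated of rank $r$, with $0<r<N$, and put $\theta=c_1(\cF)$. We claim that
\begin{equation}\label{eq:Dstable}
\theta\cdot D<0 .
\end{equation}
Near $D$ there is a map $\det\cF\to\Lambda^rE$ with finitely many zeros. It is nonzero on each component $D_j$. The bundle $\Lambda^rV$ is a successive extension of the line bundles $\bigotimes_{i\in J}L_i$ with $|J|=r$. Hence $\theta\cdot D_j\le0$ for all $j$. If $\theta\cdot D=0$, all these degrees vanish and $\det\cF|_D\in\Pi$. This line bundle has a nonzero map to some $\bigotimes_{i\in J}L_i$. By Mumford's lemma the two are isomorphic, contrary to non-resonance. This proves~\eqref{eq:Dstable}.

\emph{Stability.} We adapt the usual argument for suitable polarizations on fibred surfaces~\cite[\S5.3]{HL}. Fix an ample divisor $H$ and put $e=H\cdot D$. As $D$ is nef, $H+tD$ is ample for $t\ge0$. Let $t_1$ be the supremum of $(\theta\cdot H)/(-\theta\cdot D)$ over all $\cF$ as above. Then $E$ is slope stable for $H+tD$ whenever $t>\max(t_1,0)$.

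Suppose $t_1>0$. The numerators are integers bounded above and the denominators are positive integers, so $t_1$ is attained by some $\cF$. Then $\cF$ and $E/\cF$ are slope semistable for $H+t_1D$. Bogomolov's inequality $2rc_2\ge(r-1)c_1^2$ for semistable sheaves of rank $r$~\cite[Theorem 3.4.1]{HL} gives
\[
N=c_2(\cF)+c_2(E/\cF)-\theta^2\ge-\frac{N\theta^2}{2r(N-r)} .
\]
Hence $-\theta^2\le N^2/2$. Put $b=\theta\cdot D$, so that $\theta\cdot H=-t_1b$. The class $e\theta-bH$ is orthogonal to $D$, and $D^2=0$. By the Hodge index theorem
\[
0\ge(e\theta-bH)^2=e^2\theta^2+2et_1b^2+b^2H^2 .
\]
Thus $t_1\le eN^2/4$. For an integer $t>eN^2/4$, all sheaves in $\cM(S,V)$ are therefore stable for the same polarization $H+tD$.

\emph{Proof of} i). The moduli space of these stable sheaves is quasi-projective~\cite[Chapter 4]{HL}. By Lemma~\ref{lem:smooth}, the open part where $E$ is locally free along $D$ is smooth of dimension $1-\chi(E,E)=N^2+1$, and restriction to $D$ is smooth. The point $V$ is a smooth locally closed substack of $\Bun(D)$, of codimension $h^1(\cEnd_0V)=\dim\End V-1$. Its preimage $\cM(S,V)$ is thus smooth and locally closed, of the stated dimension.

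The equation of $D$ is a Poisson structure on $S$. By~\cite[Theorem 3.2]{Rains1}, which extends work of Tyurin and Bottacin~\cite{Bottacin}, the moduli space of simple sheaves on a rational Poisson surface is Poisson, and the subspaces with fixed derived restriction to $D$ are symplectic. For torsion-free sheaves the derived restriction is the ordinary one, so $\cM(S,V)$ is symplectic. The last assertion of i) follows from Theorem~\ref{teo:int}.

\emph{Proof of} ii). Each connected component of the exceptional locus of $\pi$ contains a $(-1)$-curve, and so meets $D$. If $E(X,Y)|_D\cong V$, the map in~\eqref{eq:res} therefore has full rank along the exceptional locus. Hence $E(X,Y)$ is torsion-free and lies in $\cM(S,V)$. By Lemma~\ref{lem:hom} it determines the conjugacy class of the pair.

Conversely, every $E\in\cM(S,V)$ has $H^*(E)=0$. Indeed, the saturated image of a nonzero map $\cO\to E$, or the kernel of a nonzero map $E\to\cO(-D)$, would violate~\eqref{eq:Dstable}. So $H^0(E)=H^2(E)=0$, while $\chi(E)=0$. Moreover, $V$ is trivial on every smooth rational component of $D$. Now apply Lemma~\ref{lem:rec}, whose conditions are open.

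\emph{Proof of} iii). On the overlap of two charts, the transition map sends a pair to the pair with the same sheaf. By the proof of Theorem~\ref{teo:sing}\,ii) this is the matrix map, and it is regular there up to conjugation. The isomorphisms in the statement are given by transporting sheaves along $S_n\to S_{n+1}$.
\end{proof}

Every initial pair with non-resonant $V$ thus has a unique continuation for all times, whatever the coranks of the matrices it meets. A singularity at time $n$ means that the sheaf is nontrivial on one of the finitely many curves of $S$ that are missing from the $n$-th scalar chart. We do not claim that $\cM(S,V)$ is connected, or that each of its points returns to a chart.

\subsection{The autonomous case}

Suppose now that $|D|$ is a pencil, defining an elliptic fibration $\varpi\colon S\to\PP^1$ with fibres $D_t$. Let $f$ be an automorphism of $S$ acting by translation on the smooth fibres. These are the QRT maps. We use the spectral construction of Friedman, Morgan and Witten~\cite{FMW}, and the following facts about bundles with trivial determinant on a smooth elliptic curve~\cite{Atiyah,FMW}.

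A semistable bundle is a successive extension of $N$ line bundles of degree zero, which form a divisor in a linear system $\PP^{N-1}$ on $\Pic^0$. It is \emph{regular} if its endomorphism algebra has dimension $N$. Each divisor comes from exactly one regular bundle, whose endomorphism algebra is the coordinate ring of the divisor. The map from the stack of regular bundles to $\PP^{N-1}$ is smooth. The complement of this stack has codimension at least two: unstable bundles have codimension $N$, and irregular semistable bundles have codimension three.

\begin{teo}[Matrix QRT maps]\label{teo:qrt}
Let $N\ge2$ and $g=1+N(N-1)/2$. On conjugacy classes of pairs, the matrix version of $f$ has $N(N+1)/2$ independent rational first integrals in involution. Their general level set is birational to the Jacobian of a smooth curve of genus $g$. It is Lagrangian in a symplectic leaf, and the map acts on it by a translation.
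\end{teo}

\begin{proof}
Let $U\subset\MM^2$ be the dense open set where $E=E(X,Y)$ is simple and locally free. For each $t$ the map $U\to\Bun(D_t)$ is smooth, by Lemmas~\ref{lem:hom} and~\ref{lem:smooth}. Since $t$ is a single parameter, a general $E$ is regular on all smooth fibres. By Theorem~\ref{teo:int} it is a sum of distinct line bundles on each singular fibre. So $\cA=\varpi_*\cEnd\,E$ is a locally free sheaf of commutative algebras of rank $N$, and $\Sigma=\operatorname{Spec}\cA$ is the curve swept out by the $L_i$ in the family of groups $\Pic^0(D_t)$.

The cover $\Sigma\to\PP^1$ is unramified at the singular fibres. Over the smooth fibres, the total space of these curves over $U$ is smooth, since for each $t$ it is a smooth pull-back of the universal divisor over $\PP^{N-1}$. By generic smoothness a general $\Sigma$ is smooth. It is connected because $H^0(\cA)=\C$.

Let $g$ denote for the moment its genus. Then $h^1(\cA)=g$ and $h^1(\cA(-1))=g-1+N$. Relative duality gives $R^1\varpi_*\cEnd\,E=\cA^\vee(-1)$, whose space of sections is dual to $H^1(\cA(-1))$. The Leray sequence yields
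\begin{equation}\label{eq:genus}
N^2+1=h^1(\cEnd\,E)=g+(g-1+N),
\end{equation}
so $g$ has the stated value.

If another such bundle $\tilde E$ has the same curve $\Sigma$, then $E$ and $\tilde E$ are isomorphic on every fibre. Hence $L=\varpi_*\mathcal Hom(E,\tilde E)$ is a line bundle on $\Sigma$, and $\tilde E=L\otimes_\cA E$. Its first Chern class is $(\deg L)D$, so $\deg L=0$. Conversely, the bundles $L\otimes_\cA E$ with $\deg L=0$ are pairwise non-isomorphic, and by Lemma~\ref{lem:rec} a dense open set of them comes from pairs. So the general fibre of $(X,Y)\mapsto\Sigma$ is birational to the Jacobian of $\Sigma$. The coefficients of the equation of $\Sigma$ therefore give $N^2+1-g=N(N+1)/2$ independent functions.

By Theorem~\ref{teo:inv} the matrix map is $E\mapsto f_*E$. Translations act trivially on $\Pic^0(D_t)$, so this map preserves $\Sigma$ and commutes with $L\otimes_\cA(\cdot)$. It is thus a translation of the Jacobian.

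Finally, the cotangent space at $E$ is $H^1(\cEnd\,E(-D))$. The Poisson tensor is the natural map from it to $H^1(\cEnd\,E)$, followed by the Serre pairing~\cite{Bottacin}. It sends the subspace $H^1(\cA(-1))$ into the tangent space $H^1(\cA)$ of the level set. These two subspaces pair to zero, because their product factors through $H^2$ of a sheaf on $\PP^1$. By~\eqref{eq:genus}, $H^1(\cA(-1))$ is the whole conormal space. So the integrals are in involution. The level set lies in a leaf of dimension $N^2-N+2=2g$, and is therefore Lagrangian.
\end{proof}

An example is Kontsevich's map $(X,Y)\mapsto(XYX^{-1},(I+Y^{-1})X^{-1})$, for which a Lax matrix is known~\cite{Kontsevich,WE}. Its scalar version is the QRT map with integral $x+y+x^{-1}+y^{-1}+(xy)^{-1}$.

\section{Applications}\label{sec:5}

\subsection{The matrix dPI and alt-dPI equations}

Take the leading coefficient $-I$ in the Pearson equations of~\cite[\S6]{BFM}, and let the remaining coefficients $\mu$ and $\lambda$ be scalars. The resulting equations are the matrix dPI
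\[
\gamma_{n+1}+\gamma_n+\gamma_{n-1}=\mu+n\gamma_n^{-1}
\]
and, in the absence of a linear term, the matrix alt-dPI
\begin{align*}
\gamma_{n+1}+\gamma_n+\beta_n^2&=\lambda, & \beta_{n+1}+\beta_n&=(n+1)\gamma_{n+1}^{-1}.
\end{align*}
Their steps have the form $(X,Y)\mapsto(X,r(X)-Y)$, which is~\eqref{eq:step} with $c=0$ and $a=-d$.

Their charts are already normalized. For dPI take a Zariski dense arc with $\gamma_0\sim\gamma_1\sim\epsilon^{-1}$. The leading coefficients of the $\gamma_n$ are then $1,1,-2$, repeated periodically. For alt-dPI take $\beta_0\sim\epsilon^{-1}$ and $\gamma_0\sim\epsilon^{-2}$. The leading coefficients are then $(-1)^n$ for $\beta_n$, and alternately $1,-2$ for $\gamma_n$.

So Theorems~\ref{teo:sing} and~\ref{teo:deg} apply to both equations as written. Their singularities are confined exactly as the scalar ones are, and the entries of the solutions have degree $O(Nn^2)$. In both cases $D$ is the polar divisor of $dx\wedge dy$. By Remark~\ref{rem:comm}, Theorem~\ref{teo:space} applies to every initial pair for which no sum of between $1$ and $N-1$ eigenvalues of the commutator lies in the countable group $\Pi$.

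The $q$-Painlev\'e~VI systems of~\cite{Bob2,Doliwa} consist of steps of the kind described in Remark~\ref{rem:order}. Our results apply to them up to conjugation, and their entropy is that of their scalar versions.

\subsection{The elliptic equation}

Let $\sigma$ and $\zeta$ be the Weierstrass functions, and put $\phi_\kappa(v)=\zeta(v)+\zeta(\kappa-v)$. Take very general $\kappa_0,\kappa_1,u_1,\dots,u_8\in\C$. Let $S$ be the blow-up of the points $v=u_i$ on the curve $(x,y)=(\phi_{\kappa_0}(v),\phi_{\kappa_1}(v))$, and let $D$ be the proper transform of this curve. Define
\begin{align*}
\delta&=2\kappa_0+2\kappa_1-\sum_iu_i, & \kappa_{k+1}&=2\kappa_k-\kappa_{k-1}+\delta, & u_{i,1}&=u_i, & u_{i,k+1}&=\kappa_k-u_{i,k}.
\end{align*}
The scalar elliptic Painlev\'e equation~\cite{KNY,ORG} is the sequence of charts $(x_{k-1},x_k)$ in which $x_k$ restricts to $\phi_{\kappa_k}$ on $D$ and has polar class $R_k$. Here $R_0=H_1$, $R_1=H_2$ and $R_{k+1}=2R_k-R_{k-1}+D$.

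The function $x_{k+1}$ is a quotient of two polynomials of bidegree $(1,4)$ in $(x_{k-1},x_k)$ which vanish at the points $u_{i,k}$. On $D$ the denominator also vanishes at the poles of $\phi_{\kappa_{k+1}}$. So, up to a constant, it restricts to
\[
h_k(v)=\frac{\sigma(v-\kappa_{k+1})\prod_{i=1}^8\sigma(v-u_{i,k})}{\sigma(v-\kappa_{k-1})\,\sigma(v)^4\,\sigma(v-\kappa_k)^4}.
\]
The polynomials $a_k,b_k,c_k,d_k$ of this step are thus determined by
\begin{align*}
c_k(\phi_{\kappa_k})\phi_{\kappa_{k-1}}+d_k(\phi_{\kappa_k})&=h_k, & a_k(\phi_{\kappa_k})\phi_{\kappa_{k-1}}+b_k(\phi_{\kappa_k})&=h_k\phi_{\kappa_{k+1}}.
\end{align*}
In the ordering of Remark~\ref{rem:order} with $r=1$, the non-Abelian equation is
\begin{equation}\label{eq:ell}
X_{k+1}=\big(X_{k-1}c_k(X_k)+d_k(X_k)\big)^{-1}\big(X_{k-1}a_k(X_k)+b_k(X_k)\big).
\end{equation}

\begin{coro}
For the solution of~\eqref{eq:ell}, $\det(X_k-\lambda)$ has degree exactly $N(k-1)^2$ in $X_0$ and $Nk^2$ in $X_1$. The equation has zero entropy, $N-1$ independent first integrals, and spaces of initial conditions $\cM(S,V)$.
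\end{coro}

\begin{proof}
Since $R_j\cdot D=2$, the recurrence for the classes gives $R_k\cdot R_j=(k-j)^2$. Apply Theorems~\ref{teo:sing}, \ref{teo:int} and~\ref{teo:space} and Corollary~\ref{coro:entropy}.
\end{proof}

\begin{rem}
Take $p$ centred at the point $v=0$ of $D$. Every chart whose coordinates restrict to functions $\phi_\kappa$ is then normalized. The Weyl group $W(E_8^{(1)})$ acts by changing such charts. By Theorem~\ref{teo:inv}, the matrix versions~\eqref{eq:step} of its generators satisfy the Coxeter relations exactly, and not only up to conjugation.
\end{rem}

\subsection{The matrix dPI equation with matrix coefficients}

Let $\mu,\nu\in\MM$, with $\nu$ invertible, and write $\gamma_n=\Gamma_n-\Gamma_{n-1}$. Consider
\begin{equation}\label{eq:nonlocal}
(\mu+\nu\Gamma_{n+1}-\Gamma_{n-2}\nu)\gamma_n=-nI,\qquad n\ge1 .
\end{equation}
For $\Gamma_{-1}=\Gamma_0=0$ this is the nonlocal dPI obtained in~\cite{BFM} from the Pearson equation $W'=(\mu z+\nu z^3)W$. We treat it by the classical device of a Riccati equation for a continued fraction; compare~\cite{Magnus}.

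\begin{pro}
The entries of $\gamma_n$ are rational functions of degree $O(n^2)$ in the entries of $\Gamma_{-1},\Gamma_0,\Gamma_1,\mu,\nu$.
\end{pro}

\begin{proof}
Put $b_n=\nu z^2+\mu+\nu\Gamma_{n+1}-\Gamma_{n-1}\nu$ and $a_n=z(b_n-\nu\gamma_{n+1})$. Then $a_{n+1}=z(b_n-\gamma_n\nu)$, and two consecutive equations~\eqref{eq:nonlocal} give
\[
b_{n+1}\gamma_{n+1}=z^2(\nu\gamma_{n+1}-\gamma_n\nu)+\gamma_nb_{n-1}-I .
\]
Consider the Riccati operator
\[
\mathcal R_n(\Theta)=\frac{d\Theta}{dz}-a_n\Theta+b_n\gamma_n+\Theta b_{n-1}\Theta-z\Theta\nu\gamma_n .
\]
For $\Theta=\sum_{k\ge0}m_kz^{-k-1}$, the coefficient of $z^{2-k}$ in $\mathcal R_n(\Theta)$ is $-\nu m_k$ plus terms involving only earlier coefficients. The quadratic terms contain $m_i$ and $m_j$ with $i+j\le k-2$. Hence $\mathcal R_n(\Theta)=0$ has a unique formal solution $\Theta_n$. The coefficients of $\mathcal R_1$ are polynomial in the data, because $b_1\gamma_1=\nu\gamma_1z^2-I-\gamma_0\nu\gamma_1$. By induction, the coefficient $m_k$ of $\Theta_1$ is a polynomial of degree $O(k)$ in the data and $\nu^{-1}$.

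For $\Theta=(z-\Theta_{n+1})^{-1}\gamma_n$, the identities above give
\[
(z-\Theta_{n+1})\,\mathcal R_n(\Theta)\,\gamma_n^{-1}(z-\Theta_{n+1})=\mathcal R_{n+1}(\Theta_{n+1})=0 .
\]
By uniqueness $\Theta_n=(z-\Theta_{n+1})^{-1}\gamma_n$. So the products $\Psi_n=\Theta_n\cdots\Theta_1$, with $\Psi_0=I$, satisfy $z\Psi_n=\Psi_{n+1}+\gamma_n\Psi_{n-1}$. It follows that there is a monic matrix polynomial $P_n$ of degree $n$ for which $P_n\Theta_1$ differs by a polynomial from
\[
\Psi_{n+1}=\gamma_{n+1}\cdots\gamma_1z^{-n-1}+O(z^{-n-2}).
\]
Thus $P_n$ is the left orthogonal polynomial for the moments $m_k$, and $\gamma_{n+1}\cdots\gamma_1$ is the last Schur complement of the block Hankel matrix $(m_{i+j})_{i,j=0}^n$. This matrix has size $N(n+1)$ and degree $O(n)$, and the result follows.
\end{proof}

\end{document}
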